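\documentclass[10pt, a4paper, oneside, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Ergodicity of skew products over typical IETs: a short proof]{A short proof of the ergodicity of skew products over typical IETs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argentieri, Berk and Trujillo showed that the skew product
\[
T_f(x,t)=(T(x),\,t+f(x))
\]
on $[0,1)\times\R$ is ergodic for almost every interval exchange transformation $T$ and almost every mean-zero step function $f$. We give a short proof, based on the Lebesgue density theorem and the pigeonhole principle. The only property of $T$ that it uses is Zorich's bound on the deviations of ergodic averages. The proof also covers cocycles with a single discontinuity.
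\end{abstract}

\maketitle

\section{Introduction}

An \emph{interval exchange transformation} (IET) cuts $I=[0,1)$ into finitely many intervals and rearranges them by translations. These maps describe the returns of area-preserving surface flows to a transversal, and their extensions by real cocycles are basic examples in infinite ergodic theory. This article concerns extensions by step functions.

For $m\ge1$ and $M>0$, let $C_{m,M}$ be the space of functions on $I$ that take values $q_1,\dots,q_{m+1}\in[-M,M]$ on consecutive half-open intervals of lengths $p_1,\dots,p_{m+1}>0$, where
\[
\sum_i p_i=1,\qquad \sum_i p_iq_i=0.
\]
It carries the Lebesgue measure of the $2m$-dimensional manifold defined by these two equations. An IET $T$ and a cocycle $f\in C_{m,M}$ determine the \emph{skew product}
\[
T_f:I\times\R\to I\times\R,\qquad T_f(x,t)=(T(x),\,t+f(x)),
\]
which preserves the Lebesgue measure. For $n\ge0$ we have $T_f^n(x,t)=(T^n(x),t+S_nf(x))$, where $S_nf=\sum_{0\le j<n}f\circ T^j$ is the $n$-th \emph{Birkhoff sum}.

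\subsection{Statement of the main results}

For $m\ge2$, the following is the main theorem of Argentieri, Berk and Trujillo \cite[Theorem 1.1]{ABT}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $m\ge1$ and $M>0$. For a.e.\ irreducible IET $T$ of $d$ intervals, the skew product $T_f$ is ergodic with respect to the Lebesgue measure on $I\times\R$ for a.e.\ $f\in C_{m,M}$.
\end{theorem}

Over rotations, results of this kind go back to Oren \cite{Oren}, among others. Over more general IETs, Conze and Fr\k{a}czek \cite{CF} obtained ergodic examples with a self-similar base, and Fr\k{a}czek and Ulcigrai \cite{FU} found natural families that are not ergodic. Chaika and Robertson \cite{CR} proved the conclusion of Theorem \ref{thm:main} for linearly recurrent IETs, a class of measure zero, and \cite{ABT} extended it to almost every IET.

Both \cite{CR} and \cite{ABT} show that suitable invariant measures of $T_f$ are preserved by translation by the \emph{jumps} of $f$. To make a jump appear, they move one discontinuity into a Rokhlin tower, move the others out of it, and compare orbits passing on its two sides. This requires good towers at times when the Birkhoff sums are bounded. In \cite{ABT}, such times come from a detailed study of Rauzy--Veech renormalization, combined with a deviation bound of Zorich \cite{Zorich}.

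We keep two ideas from these works. From \cite{CR} we take the idea of moving a discontinuity by about $1/n$, starting at a density point in the space of cocycles. From \cite[Proposition 4.2]{ABT} we take the idea of forcing returns by playing the deviation bound against a count of the values of the Birkhoff sums. A quantitative form of Atkinson's recurrence theorem \cite{Atkinson} has a similar role in \cite{CR}.

The difference is that we follow orbits that \emph{avoid} the moving discontinuity. If a discontinuity with jump $\sigma$ is moved by $h$, and the jumps and the mean are kept fixed, then $f$ changes by the constant $\sigma h$ outside an interval of length $|h|$. Along an orbit segment that misses this interval, $S_nf$ changes by exactly $n\sigma h$. Such a drift is a familiar tool for cocycles with non-zero slope \cite{Pask, BTW}, where it comes from moving the point. Here it comes from moving the cocycle, and no towers are needed to produce it. The returns that we need are supplied by the following general statement, in which $|\cdot|$ is the Lebesgue measure.

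\begin{theorem}\label{thm:returns}
For every $0<\theta<1$ there exists $0<\eps<1$ with the following property. Let $T:I\to I$ preserve the Lebesgue measure, and let $f:I\to\R$ be a measurable function with $\sup_I|S_nf|=O(n^\theta)$. Let $U\subseteq I$ have positive measure, let $k_0\ge0$, and let $G_k\subseteq U$, $k\ge k_0$, be measurable sets with $|G_k|\ge(1-\eps)|U|$. Then, for every $\delta>0$, there exist $k\ge k_0$, $n\in[2^k,2^{k+1})$ and $y\in I$ such that
\[
y,\ T^n(y)\in G_k\qquad\text{and}\qquad |S_nf(y)|<\delta.
\]
\end{theorem}

The sets $G_k$ may be unrelated to one another. Because of this, we never have to choose invariant sets or measures depending measurably on the cocycle.

As in \cite{ABT}, the order of the quantifiers in Theorem \ref{thm:main} can be changed.

\begin{corollary}
The skew product $T_f$ is ergodic for a.e.\ pair $(T,f)$.
\end{corollary}

\begin{proof}
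By Fubini's theorem, it suffices to check that the non-ergodic pairs form a measurable set. Let $\nu$ be a probability measure on $I\times\R$ equivalent to the Lebesgue measure, and let $E$ range over its measure algebra, a Polish space. The quantity $\nu(E\,\triangle\,T_f^{-1}E)$ is Borel in $(T,f)$ and continuous in $E$, hence jointly Borel. The set of non-ergodic pairs is the projection of the Borel set where this quantity vanishes and $0<\nu(E)<1$. It is therefore analytic, and so Lebesgue measurable.
\end{proof}

\subsection{Scheme of the proof of Theorem \ref{thm:main}}

If $T_f$ is not ergodic, then the Birkhoff sums of $f$ along returns to some set avoid a small window $[c,5c]$, and we may take this set to fill most of an interval $U$. Countably many pairs $(c,U)$ account for all such cocycles, so we fix one pair and suppose that the corresponding cocycles accumulate on a set of positive measure, with density point $f$. For every large $k$, one of them, $f_k$, is then close to $f+2c\,2^{-k}$ outside a very small set. Theorem \ref{thm:returns} gives a return of length $n\in[2^k,2^{k+1})$ that misses this set and along which $S_nf$ is almost zero. Along this return, $S_nf_k$ falls in the forbidden window.

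\subsection{Outline of the article}

Section \ref{sc:notations} fixes the notation and states Zorich's theorem, the only result beyond textbook material that we use. Section \ref{sc:main} derives Theorem \ref{thm:main} from Theorem \ref{thm:returns}, which is proved in Section \ref{sc:returns}.

\section{Notations}\label{sc:notations}

\subsection{Coordinates on the space of cocycles}

For $0<\beta<1$, put $\phi_\beta=\beta-\chi_{[0,\beta)}$. This function has mean zero and a single jump, of size $1$, at $\beta$. Let
\[
\Omega=\{(\beta,\sigma)\in\R^m\times\R^m\mid 0<\beta_1<\dots<\beta_m<1\},
\qquad
f_\omega=\sum_{i=1}^m\sigma_i\phi_{\beta_i}\quad\text{for }\omega=(\beta,\sigma)\in\Omega.
\]
The cocycle with parameters $(p,q)$ equals $f_\omega$ for $\beta_i=p_1+\dots+p_i$ and $\sigma_i=q_{i+1}-q_i$, since the two functions have the same jumps and the same mean. This change of coordinates is smooth with smooth inverse, so it preserves null sets. We may therefore work on $\Omega$ and forget the bound $M$.

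\subsection{Interval exchange transformations}

An IET $T=(\pi,\lambda)$ of $d\ge2$ intervals is given by a permutation $\pi$ of $\{1,\dots,d\}$ and a positive vector $\lambda$ with $\sum_i\lambda_i=1$. It translates the consecutive half-open intervals $I_1,\dots,I_d$ of lengths $\lambda_1,\dots,\lambda_d$ so that $I_i$ lands in position $\pi(i)$. It is \emph{irreducible} if $\pi$ preserves no set $\{1,\dots,k\}$ with $1\le k<d$. Equivalently, $T[0,a)\ne[0,a)$ for every endpoint $a\in(0,1)$ of the intervals $I_i$. The words `almost every IET' refer to the Lebesgue measure in $\lambda$, for each irreducible $\pi$.

\subsection{Deviations of ergodic averages}

\begin{theorem}[Zorich {\cite[Theorem 1]{Zorich}}]\label{thm:zorich}
For every irreducible permutation $\pi$ there exists $0<\theta<1$ such that, for a.e.\ $\lambda$, the IET $(\pi,\lambda)$ satisfies
\[
\sup_{x\in I}|S_n\chi_{I_i}(x)-n\lambda_i|=O(n^\theta),\qquad i=1,\dots,d.
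\]
\end{theorem}

As observed in \cite[Section 4]{ABT}, one passes to other intervals by marking points. We include the details.

\begin{lemma}\label{lem:regular}
For a.e.\ irreducible IET $T$ there exists $0<\theta<1$ such that
\begin{equation}\label{eq:deviation}
\sup_I|S_n\phi_\beta|=O(n^\theta)\qquad\text{for a.e. }\beta\in(0,1).
\end{equation}
Moreover, \eqref{eq:deviation} implies that $T$ is ergodic.
\end{lemma}

\begin{proof}
Fix $\pi$ and $i$. Cutting $I_i$ at an interior point $\beta$ presents $T$ as an exchange of $d+1$ intervals. The new permutation depends only on $\pi$ and $i$, and the new lengths are affine coordinates on the set of such pairs $(\lambda,\beta)$.

The new permutation is irreducible. Otherwise $T[0,\beta)=[0,\beta)$, which forces the translation $T|_{I_i}$ to be the identity. Then $T[0,a)=[0,a)$ for both endpoints $a$ of $I_i$, contradicting the irreducibility of $\pi$.

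Since $[0,\beta)$ is a union of the new intervals, Theorem \ref{thm:zorich} gives the bound in \eqref{eq:deviation} for a.e.\ $(\lambda,\beta)$. Take the largest of the $d$ exponents so obtained and apply Fubini's theorem.

Finally, if $B$ is $T$-invariant, then $\int_B\phi_\beta=\frac1n\int_BS_n\phi_\beta\to0$ for a.e.\ $\beta$. Thus $|B\cap[0,\beta)|=\beta|B|$ for a.e.\ $\beta$, so $\chi_B$ is a.e.\ constant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sc:main}

Fix $T$ and $\theta$ as in Lemma \ref{lem:regular}, and call $\beta$ \emph{regular} if it satisfies the bound in \eqref{eq:deviation}. Let $\eps$ be the constant that Theorem \ref{thm:returns} associates with $\theta$.

\subsection*{Step 1 - Find a forbidden window for each non-ergodic cocycle}

The following is a standard fact from Schmidt's theory of essential values \cite{Schmidt}. We prove it directly.

\begin{lemma}\label{lem:window}
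If $T_f$ is not ergodic, then for every sufficiently small $c>0$ there is a set $A\subseteq I$ of positive measure such that
\begin{equation}\label{eq:window}
S_nf(x)\notin[c,5c]\qquad\text{whenever } n\ge1\text{ and }x,\,T^n(x)\in A.
\end{equation}
\end{lemma}

\begin{proof}
Take a Borel set $E=T_f^{-1}E$ that is neither null nor conull. For $\psi\in C_c^\infty(\R)$, put
\[
F(x,t)=\int_\R\chi_E(x,t-s)\psi(s)\,ds.
\]
Then $F\circ T_f=F$ everywhere, $F$ is smooth in $t$, and $\partial_t^2F$ is bounded. Taking $\psi$ far enough along an approximate identity, we may assume that $F$ is not a.e.\ constant. Since $T$ is ergodic, $F$ cannot then be a.e.\ equal to a function of $x$ alone. Hence there are $t_0\in\R$ and $a>0$ such that $A_0=\{x\mid|\partial_tF(x,t_0)|\ge2a\}$ has positive measure. By Taylor's formula, there is $c_0>0$ such that
\[
|F(x,t_0+s)-F(x,t_0)|\ge a|s|\qquad\text{for }x\in A_0,\ |s|\le c_0.
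\]
Given $0<c\le c_0/5$, choose $A\subseteq A_0$ of positive measure on which $F(\cdot,t_0)$ varies by less than $ac$. If $x,T^n(x)\in A$ and $s=S_nf(x)\in[c,5c]$, then the invariance of $F$ gives
\[
ac\le|F(T^n(x),t_0+s)-F(T^n(x),t_0)|=|F(x,t_0)-F(T^n(x),t_0)|<ac,
\]
which is impossible.
\end{proof}

\subsection*{Step 2 - Reduce to a single window and a single interval}

Fix a countable dense set of regular points. For a rational $c>0$ and an interval $U=[u,u')$ with endpoints in this set, let $W(c,U)$ be the set of $\omega=(\beta,\sigma)\in\Omega$ such that
\begin{itemize}
\item $|\sigma_1|\ge10c/\eps$;
\item $f_\omega$ satisfies \eqref{eq:window} for some measurable set $A_\omega\subseteq U$ with $|A_\omega|\ge(1-\frac\eps2)|U|$.
\end{itemize}
If $\sigma_1\neq0$ and $T_{f_\omega}$ is not ergodic, then $\omega$ belongs to one of these countably many sets. Indeed, apply Lemma \ref{lem:window} with a small rational $c$, choose $U$ around a density point of $A$, and put $A_\omega=A\cap U$. It therefore suffices to prove that the closure $\overline W$ in $\Omega$ of each $W=W(c,U)$ is a null set.

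Suppose that $\overline W$ has positive measure. Choose a density point $\omega=(\beta,\sigma)\in\overline W$ with $\beta_1,\dots,\beta_m$ regular, and write $f=f_\omega$. Then
\[
\sup_I|S_nf|=O(n^\theta)\qquad\text{and}\qquad|\sigma_1|\ge10c/\eps.
\]

\subsection*{Step 3 - Move the first discontinuity}

Put $v=2c/\sigma_1$, so that $|v|\le\eps/5$, and let $e\in\R^{2m}$ be the unit vector in the direction of the coordinate $\beta_1$. There are points $\omega_k=(\beta^{(k)},\sigma^{(k)})\in W$ with
\[
\omega_k=\omega+2^{-k}v\,e+o(2^{-k})\qquad\text{as }k\to\infty.
\]
Otherwise, for some $r>0$ and infinitely many $k$, the open ball of radius $r2^{-k}$ around $\omega+2^{-k}ve$ would miss $W$, and hence $\overline W$. This cannot happen at a density point of $\overline W$.

Write $f_k=f_{\omega_k}$, and let $J_k$ be the union over $i$ of the closed intervals with endpoints $\beta_i$ and $\beta_i^{(k)}$. Then $|J_k|\le(|v|+o(1))2^{-k}$. Uniformly for $x\notin J_k$,
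\[
f_k(x)-f(x)=\sum_{i=1}^m\sigma_i^{(k)}\big(\beta_i^{(k)}-\beta_i\big)+\sum_{i=1}^m\big(\sigma_i^{(k)}-\sigma_i\big)\phi_{\beta_i}(x)=(2c+o(1))\,2^{-k}.
\]
Let $V_k=\bigcup_{0\le j<2^{k+1}}T^{-j}(J_k)$. Summing along orbits we obtain, for all large $k$,
\begin{equation}\label{eq:drift}
\tfrac32c\le S_nf_k(x)-S_nf(x)\le\tfrac92c\qquad\text{whenever }x\notin V_k\text{ and }2^k\le n<2^{k+1}.
\end{equation}

\subsection*{Step 4 - Discard the orbits that meet the moving discontinuities}

Put $N=2^{k+1}$. Since $\chi_U=|U|+\phi_u-\phi_{u'}$ and $u,u'$ are regular, $S_N\chi_U=N(|U|+o(1))$ uniformly on $I$. Hence
\[
|U\cap V_k|\le\sum_{j=0}^{N-1}|T^j(U)\cap J_k|=\int_{J_k}S_N\chi_U\big(T^{1-N}(y)\big)\,dy\le(2|v|+o(1))\,|U|.
\]
As $2|v|<\eps/2$, the sets $G_k=A_{\omega_k}\setminus V_k\subseteq U$ satisfy
\begin{equation}\label{eq:large}
|G_k|\ge(1-\eps)|U|\qquad\text{for all large }k.
\end{equation}

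\subsection*{Step 5 - Reach a contradiction}

Choose $k_0$ such that \eqref{eq:drift} and \eqref{eq:large} hold for $k\ge k_0$, and apply Theorem \ref{thm:returns} to $f$ with $\delta=c/2$. We get $k\ge k_0$, $n\in[2^k,2^{k+1})$ and a point $y$ with $y,T^n(y)\in G_k$ and $|S_nf(y)|<c/2$. Since $y\notin V_k$, the estimate \eqref{eq:drift} gives $S_nf_k(y)\in[c,5c]$. But $y$ and $T^n(y)$ both lie in $A_{\omega_k}$, so this contradicts \eqref{eq:window} for $f_k$. \qed

\begin{remark}
The argument applies to any measure-preserving Borel bijection $T$ of $I$ that satisfies \eqref{eq:deviation}. It shows that the non-ergodic cocycles lie in a countable union of closed null sets, so they also form a meagre set.
\end{remark}

\section{Proof of Theorem \ref{thm:returns}}\label{sc:returns}

We label the times of one orbit segment so that there are fewer labels than times, and so that two times with the same label give the required return. The labels involve words with a blank symbol, a device suggested by Hansel's lemma on covering a complete graph by bipartite graphs \cite{Hansel}.

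Choose $0<\eps<1$ so small that
\begin{equation}\label{eq:eps}
\rho:=(1+3\eps)\,\eps^{-2\eps}<2^{1-\theta}.
\end{equation}
This is possible because $\rho\to1$ as $\eps\to0$. Put $G_k=\emptyset$ for $0\le k<k_0$, and let $K\ge3k_0/\eps$ be a large integer.

\subsection*{Step 1 - Choose an orbit segment}

For $y\in U$, let $b(y)$ be the number of $k\in\{0,\dots,K-1\}$ with $y\notin G_k$. Then
\[
\int_Ub\le(k_0+\eps K)|U|\le\tfrac43\eps K|U|.
\]
By Markov's inequality, the set $Y=\{y\in U\mid b(y)\le2\eps K\}$ has measure at least $|U|/3$. Since $\int_IS_{2^K}\chi_Y=2^K|Y|$, there is a point $x\in I$ for which
\[
\mathcal N=\{0\le j<2^K\mid T^j(x)\in Y\}
\]
has at least $2^K|U|/3$ elements.

\subsection*{Step 2 - Label the times}

The label of $j\in\mathcal N$ consists of the integer $\lfloor S_jf(x)/\delta\rfloor$ and the word $w(j)\in\{*,0,1,2\}^K$ whose letters, for $0\le k<K$, are
\[
w_k(j)=\begin{cases}
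*&\text{if }T^j(x)\in G_k,\\
\lfloor j/2^k\rfloor\bmod3&\text{otherwise.}
\end{cases}
\]
By the hypothesis on $f$, the integer takes $O(2^{\theta K})$ values, with a constant independent of $x$ and $K$. To count the words, let $\|w\|$ be the number of letters of $w$ other than $*$. We have $\|w(j)\|=b(T^j(x))\le2\eps K$, and
\[
\#\{w\mid\|w\|\le2\eps K\}\le\sum_{w\in\{*,0,1,2\}^K}\eps^{\|w\|-2\eps K}=(1+3\eps)^K\eps^{-2\eps K}=\rho^K.
\]
The number of labels is thus $O(2^{\theta K}\rho^K)$, which is $o(2^K)$ by \eqref{eq:eps}. If $K$ is large enough, two times $i<j$ in $\mathcal N$ have the same label.

\subsection*{Step 3 - Read off the return}

Put $n=j-i$ and $y=T^i(x)$, and define $k<K$ by $2^k\le n<2^{k+1}$. The integers $\lfloor i/2^k\rfloor$ and $\lfloor j/2^k\rfloor$ differ by $1$ or $2$, so they are distinct modulo $3$. Since $w_k(i)=w_k(j)$, both letters must be $*$. Thus $y$ and $T^n(y)$ belong to $G_k$, and in particular $k\ge k_0$. Finally, the equality $\lfloor S_if(x)/\delta\rfloor=\lfloor S_jf(x)/\delta\rfloor$ gives
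\[
|S_nf(y)|=|S_jf(x)-S_if(x)|<\delta.
\]
This proves the theorem. \qed

\end{document}
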